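\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent\textbf{Proof.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathscr{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\title{\bf A de Rham Decomposition Theorem\\ for the Covariant Phase Space}
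\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quotients of the covariant phase space, that is, the closed systems of equations obeyed by some of the gauge invariant quantities of a field theory. We work at generic jets of theories with a single characteristic cone, in dimension at least three. We prove that every saturated submodule of the gauge invariant part of the linearized equations integrates to a quotient of the nonlinear ones. If high frequency waves have positive energy, the gauge invariant sector splits canonically into a free part and finitely many simple interacting parts. The splitting holds up to modes of lower functional dimension, and is exact for Poincar\'e invariant theories. If the theory contains gravity, it does not split at all. In particular, for the Einstein--Yang--Mills--Higgs equations in any dimension $n\geq4$, the conformal structure of a generic solution determines all its gauge invariant quantities up to finitely many constants.
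\end{abstract}

\noindent\textbf{List of Main Symbols}\medskip

\noindent\begin{tabular}{ll}
$\E$ & infinite prolongation of a system of PDEs\\
$K$ & field of functions at a generic point of $\E$\\
$\Omega$, $\M$ & $1$-forms and Cartan $1$-forms over $K$\\
$\D$, $\Pi$ & horizontal differential operators and their symbols\\
$\T$ & module of gauge invariant Cartan forms\\
$p$, $\Sigma$, $R$ & characteristic polynomial, its cone, and $\Pi/(p)$\\
$\Ht$ & transport operator along the bicharacteristics\\
$K_{\N}$ & quotient of $\E$ with Cartan module $\N$\\
$\lambda$ & Peierls form on $\T$
\end{tabular}

\section*{Introduction}

The solutions of a system of Euler--Lagrange equations form its covariant phase space (CPS), which carries a closed $2$-form $\boldsymbol\omega$ \cite{z87,lw90}. Vitagliano \cite{v09} described $\boldsymbol\omega$ within secondary calculus, identified its kernel with the gauge symmetries, and proposed to study the quotient by them as a secondary manifold. This raises a broader question: \emph{which quotients does the CPS have?} A quotient is a family of local quantities which obey a closed system of partial differential equations (PDEs) among themselves. Can the gauge invariant sector of a theory contain a smaller closed system which drives the remaining fields? Can it split into non-interacting parts in some hidden variables? We put no bound on the number of derivatives in these variables, and we allow the independent variables to depend on the fields.

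We answer these questions in three steps.

First, the problem is linear. A quotient determines a submodule of the linearized equations. In dimension $n\geq3$ the converse holds as well: for equations with a simple characteristic cone, \emph{every} saturated submodule of the gauge invariant part of the linearization is integrable (Theorem \ref{quot}). No Lagrangian is needed here.

Second, positivity of the energy makes the algebraic counterpart of the Peierls bracket anisotropic, so that every quotient has a complement. We obtain an analogue of de Rham's decomposition of a Riemannian manifold \cite{dr52}. The gauge invariant sector is, canonically, a product of a free part and of simple interacting parts, up to modes depending on functions of at most $n-2$ variables (Theorem \ref{dec}). For Poincar\'e invariant theories there is no such remainder (Theorem \ref{mink}).

Third, a theory of positive energy with a dynamical metric is simple in a strong sense (Theorem \ref{grav}). Any one gauge invariant scalar, regarded as a function of $n$ others, determines all gauge invariant quantities up to finitely many constants. So does the conformal class of the metric.

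The last statement is a general form of Rainich's ``already unified'' field theory \cite{r25,mw57}, in which the metric determines a Maxwell field up to a constant duality rotation. Explicit results of this kind are also known for a scalar field and for perfect fluids (see \cite{kt15}). Ours is not explicit, but covers all dimensions $n\geq4$, all compact gauge groups, and any number of scalars with any potential. It is a rigidity property of a different kind from the absence of higher symmetries of the vacuum equations \cite{at96}.

Quotients by symmetry pseudogroups are the subject of the Lie--Tresse theorem \cite{kl16}. Certain canonical submodules are known to be integrable, such as the autonomous part of a control system \cite{amp95} and the terms of Chrastina's composition series \cite{c98}. For linear equations, and for differential algebraic groups, a Jordan--H\"older theory up to lower order modes is due to Cassidy and Singer \cite{cs11}. I know of no earlier integrability theorem for arbitrary submodules, and of no decomposition theorem for nonlinear field theories. The use of tensor products of characteristic modules comes from the computations of the $\mathscr C$-spectral sequence by Tsujishita and Gessler \cite{t91,g97}. Lemma \ref{web} imitates the construction of the Chern connection of a $3$-web.

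All results are local and concern generic jets, and theories with several distinct cones are not covered. The paper has two parts. The first one deals with general PDEs: Sections \ref{s11}--\ref{s13} set up the tools, and Section \ref{s14} constructs the quotients. The second one deals with the CPS. Sections \ref{s21} and \ref{s22} introduce positive theories and their Peierls form, Section \ref{s23} proves the decomposition, and Section \ref{s24} treats Minkowski space and gravity.

\subsection*{Notations and Conventions}

$\E$ is the infinite prolongation of a smooth, formally integrable system of PDEs, with independent variables $x^1,\dots,x^n$ and dependent variables $u^1,\dots,u^m$. We write $D_i$ for the total derivatives and $\omega^\alpha_I=d^Vu^\alpha_I$ for the Cartan forms. The $D_i$ act on Cartan forms as Lie derivatives and commute with the vertical differential $d^V$. On functions and Cartan forms, $d=dx^i\wedge D_i+d^V$. Repeated indices are summed, and ${}^\dag$ is the formal adjoint. Tensor products are taken over the field $K$ defined below, and the $D_i$ act on them by the Leibniz rule.

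\section{Quotients in Secondary Calculus}

\subsection{Generic Points and the Cartan Module\label{s11}}

Call a subset of $\E$ \emph{basic} if it is the preimage of an open subset of a finite prolongation. A \emph{generic point} is a maximal filter $\mathfrak U$ of nonempty basic sets. By maximality, a basic set meeting every member of $\mathfrak U$ is a member.

Let $K$ be the ring of germs along $\mathfrak U$ of smooth functions of finite order. If $f$ is defined on $U\in\mathfrak U$, the sets $\{f>0\}$, $\{f<0\}$ and the interior of $\{f=0\}$ are disjoint, and their union is dense in $U$. One of them is therefore in $\mathfrak U$, so $K$ is an ordered field. The Frobenius theorem and the Poincar\'e lemma can be used over $K$: one solves the problem on a maximal disjoint family of open subsets of a finite prolongation, whose union is dense and hence gives a member of $\mathfrak U$.

Every nonempty basic set belongs to some generic point. Thus an assertion about finitely many functions which holds at all generic points holds locally on a dense open subset of $\E$. We fix $\mathfrak U$ once and for all.

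Let $\Omega$ be the $K$-space of germs of $1$-forms and $\M\subset\Omega$ that of Cartan forms, so that $\Omega=\bigoplus K\,dx^i\oplus\M$. The ring $\D=K\langle D_1,\dots,D_n\rangle$ is filtered by order, and $\gr\D=\Pi:=K[\xi_1,\dots,\xi_n]$. Put $\mathfrak m=(\xi_1,\dots,\xi_n)$. The \emph{Cartan module} $\M$ is the left $\D$-module generated by the $\omega^\alpha$, subject to the linearized equations. The spans $\M_j$ of the $\omega^\alpha_I$ with $|I|\leq j$ form a good filtration of it.

A module is \emph{finite} if it is finite dimensional over $K$. It \emph{has no finite part} if it has no nonzero finite submodule. We use the following facts about finitely generated $\D$-modules \cite[Appendices III, IV]{b93}.

\begin{enumerate}
\item[(F1)] $\D$ is a Noetherian domain, with a skew field of fractions $\Q$. Torsion free modules embed in free ones. The support of $\gr\X$ (the characteristic variety) and its multiplicities do not depend on the good filtration and are additive.
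\item[(F2)] $\Ext^1_\D(\X,\Y)$ has an exhaustive filtration, bounded below and good if $\Y=\D$, whose graded space is a subquotient of $\Ext^1_\Pi(\gr\X,\gr\Y)$.
\item[(F3)] If all nonzero submodules of $\X$ have characteristic varieties of the same dimension, then, for some good filtration, all associated primes of $\gr\X$ have that dimension.
\item[(F4)] The minimal primes in the support of $\gr\X$ are closed under the Poisson bracket $\{a,b\}=\partial_{\xi_i}a\,D_ib-D_ia\,\partial_{\xi_i}b$ (Gabber \cite{g81}).
\end{enumerate}

A homomorphism $\M\to\D$ is a horizontal operator which produces solutions of the linearized equations from an arbitrary function. These operators generate the gauge symmetries in the sense of \cite[Section 2.3]{v09}. By (F1), their common kernel is the torsion submodule $\T\subset\M$. We call its elements \emph{gauge invariant}.

\begin{definition}\label{cone}
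$\E$ has a \emph{simple cone} if, for some good filtration, $\gr\T$ is a nonzero torsion free module over $R=\Pi/(p)$. Here $p$ is an absolutely irreducible form of degree $q\geq2$, the ring $R$ is normal, and the derivatives $p^i=\partial p/\partial\xi_i$ are linearly independent.
\end{definition}

The conditions on $p$ force $n\geq3$. They hold for every nonsingular form of degree $q\geq2$ in $n\geq3$ variables, in particular for a light cone. From now on $\E$ has a simple cone $\Sigma=\{p=0\}$. Submodules $\N\subset\T$ carry the induced filtration $\N_j$.

The \emph{rank} of a subquotient $\X$ of $\T$ is the length of $\gr\X$ at the prime $(p)$. It is additive. It vanishes iff the characteristic variety has dimension at most $n-2$, that is, iff the formal solutions depend on functions of at most $n-2$ variables. Nonzero submodules of $\T$ have positive rank.

A submodule $\N\subset\T$ is \emph{saturated} if $\T/\N$ has no nonzero submodule of rank $0$. Every submodule lies in a unique saturated one of the same rank, its \emph{saturation}. A minimal nonzero saturated submodule is called \emph{simple}. All its nonzero submodules have the same rank.

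\subsection{Tensor Products\label{s12}}

\begin{lemma}\label{filt}
A finitely generated module $\X$ with no finite part has a good filtration such that $\mathfrak m$ is not associated to $\gr\X$.
\end{lemma}

\begin{proof}
Take a good filtration $F$, and let $F'_j$ consist of the $\mu$ such that $\D_l\mu\subset F_{j+l}$ for some $l$. This filtration is compatible with $\D$, and no nonzero element of its graded module is killed by $\mathfrak m$. Since the $\mathfrak m$-torsion of $\gr^F\X$ is finite dimensional, $F'_j=F_j$ for large $j$. The intersection of all the $F'_j$ is a finite submodule, hence zero. So $F'_j=0$ for $j\ll0$, and $F'$ is good.
\end{proof}

Call a module \emph{tame} if it is a successive extension of modules whose graded modules, for some good filtrations, have no associated primes other than $(0)$ and $(p)$. Tame modules have no finite part. Submodules of $\T$ are tame. By (F1) and (F3), so are $\M$ and $\M/\N$, for $\N$ saturated.

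\begin{lemma}\label{tf}
If $\Y$ is tame and $\X$ has no finite part, then $\Y\otimes\X$ is torsion free over $\D$. In particular, every $\D$-linear map from a submodule of $\T$ to $\Y\otimes\X$ is zero.
\end{lemma}

\begin{proof}
We may assume that $\X$ is finitely generated and filtered as in Lemma \ref{filt}, and that the associated primes of $\gr\Y$ are among $(0)$ and $(p)$. Then $\gr(\Y\otimes\X)=\gr\Y\otimes\gr\X$ is a module over $K[\xi,\eta]$, on which a symbol $f\in\Pi$ acts as $f(\xi+\eta)$.

Over the algebraic closure $\overline K$, the associated varieties of this module are products $Y\times Y'$. Here $Y$ is $\Sigma$ or the whole space, and $Y'\neq\{0\}$ is an irreducible cone. The closure of $Y+Y'$ is irreducible and contains $\Sigma$. If it were $\Sigma$, then $\Sigma$ would be invariant under a nonzero translation, and the $p^i$ would be dependent. So $Y+Y'$ is dense, and every nonzero $f(\xi+\eta)$ acts injectively.
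\end{proof}

\subsection{The Transport Equation\label{s13}}

A \emph{transport} on an $R$-module $E$ is an additive map $T$ such that $T(ae)=aTe+\{p,a\}e$. An example is $T=\{p,\cdot\}$ on $R$. For any $\D$-module $\X$, a transport defines an operator on $\X\otimes E$ by
\[
\Ht(\mu\otimes e)=D_i\mu\otimes p^ie+\mu\otimes Te.
\]

\begin{lemma}\label{inj}
If $\X$ has no finite part and $E$ is torsion free over $R$, then $\Ht$ is injective. For a filtration of $\X$ as in Lemma \ref{filt}, it raises the order in $\X$ by exactly one.
\end{lemma}

\begin{proof}
We may assume that $\X$ is finitely generated. Regard $\gr\X$ as a module over $K[\eta]$. On $\gr\X\otimes E$ the operator $\Ht$ induces multiplication by $\eta_ip^i$. Let $L$ be the fraction field of $R$. Since $p$ is absolutely irreducible, the associated primes of $\gr\X\otimes L$ are the $\mathfrak q\otimes L$, with $\mathfrak q$ associated to $\gr\X$. The $p^i\in L$ are independent over $K$. Hence $\eta_ip^i\in\mathfrak q\otimes L$ only if $\mathfrak q$ contains all the $\eta_i$, which is excluded.
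\end{proof}

Let $\X$ be a quotient of $\M$. A \emph{partial connection} on $\N\subset\T$ with values in $\X$ is an additive map $\nabla:\N\to\X\otimes\N$ such that
\[
\nabla(f\nu)=d^Vf\otimes\nu+f\nabla\nu,\qquad \nabla D_i=D_i\nabla.
\]
If $\X=\M$ we call it a \emph{connection}. The difference of two partial connections is $\D$-linear. Below, $d^V$ acts on polynomials in $\xi$ coefficientwise.

\begin{proposition}\label{sym}
Let $\nabla$ be a partial connection on $\N\neq0$ with values in a module $\X$ with no finite part. There are $\gamma^i\in\X$ such that $\nabla\nu-\gamma^i\otimes D_i\nu\in\X\otimes\N_j$ for all $j$ and all $\nu\in\N_j$. The element $\gamma=\gamma^i\otimes\xi_i$ is the unique solution of
\begin{equation}\label{tr}
\Ht\gamma+d^Vp=0\quad\text{in }\X\otimes R.
\end{equation}
\end{proposition}

\begin{proof}
Put $S'=\gr\N$ and $E=\operatorname{End}_RS'$, a torsion free $R$-module containing $R$. Since $\N$ is finitely generated, there is $e\geq1$ with $\nabla\N_j\subset\X\otimes\N_{j+e}$ for all $j$. The induced map $S'\to\X\otimes S'$ of degree $e$ is $\Pi$-linear, so it is an element $\gamma=\sum\mu_a\otimes\phi_a$ of $\X\otimes E$.

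Write $p=a^I\xi_I$ and $P=a^ID_I$. As $p$ kills $S'$, we have $P\N_j\subset\N_{j+q-1}$, and $P$ induces a transport $T$ on $S'$. Then $\phi\mapsto[T,\phi]$ is a transport on $E$, equal to $\{p,\cdot\}$ on $R$. For $\nu\in\N_j$ with symbol $\bar\nu$, consider the identity
\[
\nabla(P\nu)=P\nabla\nu+d^Va^I\otimes D_I\nu.
\]
Its terms of order $j+e+q-1$ in the second factor give
\[
\sum\mu_a\otimes\phi_aT\bar\nu=\sum\mu_a\otimes T\phi_a\bar\nu+\sum D_i\mu_a\otimes p^i\phi_a\bar\nu+\delta_{e1}\,d^Vp\cdot\bar\nu,
\]
that is, $\Ht\gamma+\delta_{e1}d^Vp=0$. If $e\geq2$, Lemma \ref{inj} gives $\gamma=0$, and $e$ can be lowered. So we may take $e=1$.

The image of $\gamma$ in $\X\otimes(E/R)$ is then killed by $\Ht$. The module $E/R$ is torsion free. Indeed, if an endomorphism of $S'$ is multiplication by a fraction, this fraction is integral over $R$, and $R$ is normal. By Lemma \ref{inj}, $\gamma\in\X\otimes R$. It has degree one, and it is unique by the same lemma.
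\end{proof}

The expression $-\Ht\gamma$ is the Lie derivative of $p$ along $\gamma^iD_i$. So (\ref{tr}) says that the cone is only dragged by a change of coordinates. We call the cone \emph{rigid} if (\ref{tr}) has a solution $\gamma=\gamma^i\otimes\xi_i$ with $\X=\M$.

\begin{lemma}\label{rigid}
If the cone is rigid, the forms $\theta^i=dx^i+\gamma^i$ span the same space $\Theta$ as the differentials of $n$ functions $y^i\in K$.
\end{lemma}

\begin{proof}
We have $d\theta^i=\theta^j\wedge D_j\gamma^i+\phi^i$, where $\phi^i=d^V\gamma^i-\gamma^j\wedge D_j\gamma^i$. Extend the Poisson bracket to polynomials with coefficients in Cartan forms. Then $\phi^i\xi_i=d^V\gamma-\frac12\{\gamma,\gamma\}$, and (\ref{tr}) reads $d^Vp=\mu p-\{p,\gamma\}$ for some $\mu\in\M$. Applying $d^V$, we get, modulo $p$,
\[
\{d^Vp,\gamma\}+\{p,d^V\gamma\}\equiv\mu\wedge\{p,\gamma\}.
\]
On the other hand, the Jacobi identity gives
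\[
\{d^Vp,\gamma\}\equiv\mu\wedge\{p,\gamma\}-\tfrac12\{p,\{\gamma,\gamma\}\}.
\]
Hence $\Ht(\phi^i\otimes\xi_i)=0$ in $\Lambda^2\M\otimes R$. By Lemma \ref{tf}, $\Lambda^2\M$ is torsion free, so $\phi^i=0$ by Lemma \ref{inj}. The Frobenius theorem applies.
\end{proof}

\subsection{Quotients of a PDE\label{s14}}

Let $y^1,\dots,y^n\in K$ have differentials which are independent on the Cartan distribution. Let $D'_i$ be the total derivatives with respect to them, and put $\omega_f=df-D'_if\,dy^i\in\M$ for $f\in K$. Then $D'_i\omega_f=\omega_{D'_if}$ and $d\omega_f=dy^i\wedge D'_i\omega_f$.

\begin{definition}
A \emph{quotient} of $\E$ is a subfield $K'\subset K$ which contains such functions $y^i$ and is stable under the $D'_i$. Its \emph{Cartan module} $\N(K')=\M\cap K\,dK'$ is the span of the $\omega_f$, $f\in K'$.
\end{definition}

By (F1), $\N(K')$ is generated by finitely many $\omega_{v^a}$. Thus every element of $K'$ is locally a function of $y$ and of finitely many $D'_Iv^a$. The relations among these functions are a system of PDEs for $v(y)$, onto which $\E$ projects.

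\begin{theorem}\label{quot}
Every nonzero saturated submodule $\N\subset\T$ is the Cartan module of a quotient $K_\N$, which contains every quotient $K'$ with $0\neq\N(K')\subset\N$.
\end{theorem}

\begin{proof}
Put $\X=\M/\N$. The map $\N\to\Lambda^2\X$ induced by $d^V$ is $\D$-linear, so it vanishes by Lemma \ref{tf}. Hence $d^V\N\subset\M\wedge\N$, and $d^V$ induces a partial connection
\[
\nabla:\N\longrightarrow(\M\wedge\N)/\Lambda^2\N=\X\otimes\N,
\]
the \emph{Bott connection} of $\N$. Lift the $\gamma^i$ of Proposition \ref{sym} to $\M$, and put $\theta^i=dx^i+\gamma^i$ and $\I=\N\oplus\bigoplus K\theta^i$. For $\nu\in\N_j$,
\begin{equation}\label{str}
d\nu\equiv\theta^i\wedge D_i\nu\quad\mod\ \M\wedge\N_j+\Lambda^2\N.
\end{equation}

Let $W_j$ be the smallest subspace of $\Omega$ containing $\N_j$ such that $d\N_j\subset\Omega\wedge\N_j+\Lambda^2W_j$. It is the retracting space of the finite dimensional Pfaffian system $\N_j$. By Cartan's retraction theorem it is spanned by differentials of functions \cite[Chapter II, Section 2]{eds}. By (\ref{str}), $W_j\subset\I$.

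If $\N_j\neq0$, then $W_j$ maps onto $\Omega/\M$. Otherwise a field $Y=c^iD_i\neq0$ would annihilate $W_j$, and $Y\nu=i_Yd\nu$ would lie in $\N_j$ for all $\nu\in\N_j$. This is impossible, because $c^i\xi_i$ acts injectively on $\gr\N$. So the $W_j$ span $\I$, and $\I$ is spanned by the differentials of the elements of
\[
K_\N=\{f\in K: df\in\I\}.
\]
Choose $y^i\in K_\N$ with $\I=\N\oplus\bigoplus K\,dy^i$. Then $f\in K_\N$ iff $\omega_f\in\N$. Since $\N$ is a submodule, $K_\N$ is stable under the $D'_i$. It is therefore a quotient with Cartan module $\N$.

Now let $K'$ be a quotient as in the statement, with its own independent variables $y^i$. Take $f\in K'$ such that $\nu=\omega_f\neq0$, and let $j$ be the order of $\nu$. Write $dy^i=D_ky^i\,\theta^k+\mu^i$ with $\mu^i\in\M$. Comparing $d\nu=dy^i\wedge D'_i\nu$ with (\ref{str}), we find $\mu^i\otimes D'_i\nu=0$ in $\X\otimes(\N_{j+1}/\N_j)$. The symbols of the $D'_i\nu$ are independent, so $\mu^i\in\N$. Thus $dy^i\in\I$, and $K'\subset K_\N$.
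\end{proof}

We call the elements of $K_\T$ \emph{gauge invariant functions}. In a generally covariant theory they are the scalar differential invariants.

\begin{remark}\rm
Theorem \ref{quot} fails if $\Sigma$ is a hyperplane. For the system $u^1_t=u^2_t=u^3_t=0$, the form $\omega^3-u^2\omega^1$ generates a saturated submodule $\N$. Its vertical differential $\omega^1\wedge\omega^2$ does not lie in $\M\wedge\N$.
\end{remark}

By Lemma \ref{tf}, connections on two submodules of $\T$ agree on their intersection, so they define a connection on the sum. Hence there is a largest submodule $\N_{\mathrm{lin}}\subset\T$ which admits a connection. It describes free fields.

\begin{proposition}\label{lin}
If $\N_{\mathrm{lin}}\neq0$, then the cone is rigid, and $\N_{\mathrm{lin}}$ is the Cartan module of a quotient whose equations are linear, of the form
\[
c^I_a(y)\,D'_Iv^a=h(y).
\]
\end{proposition}

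\begin{proof}
Write $\N=\N_{\mathrm{lin}}$. The torsion $\mathrm{Alt}\circ\nabla-d^V:\N\to\Lambda^2\M$ and the curvature $\nabla^2:\N\to\Lambda^2\M\otimes\N$ are $\D$-linear, so they vanish by Lemma \ref{tf}. Therefore
\[
\widehat\nabla\nu=dx^i\otimes D_i\nu+\nabla\nu
\]
is a flat connection on $\N$ with $\mathrm{Alt}\circ\widehat\nabla=d$. By Proposition \ref{sym} the cone is rigid. With $\Theta$ and $y$ as in Lemma \ref{rigid}, we have $\widehat\nabla\N_j\subset\Theta\otimes\N+\Omega\otimes\N_j$.

Along the fibers of $y$ we thus get a flat connection on the finite dimensional space $\N_j$. Choose $j$ such that $\N_j$ generates $\N$, and choose a basis $\nu^a$ of $\N_j$ which is \emph{parallel}, meaning that $\widehat\nabla\nu^a\in\Theta\otimes\N$. Then $d\nu^a\equiv0$ modulo $\Theta$, so $\nu^a=\omega_{v^a}$ for some $v^a\in K$.

If $\nu$ is parallel, then $\widehat\nabla\nu=dy^i\otimes D'_i\nu$, and flatness shows that the $D'_i\nu$ are parallel. Take a minimal linear relation among parallel forms, with one coefficient equal to $1$. Applying $\widehat\nabla$ shows that its coefficients are functions of $y$. Hence all relations among the $D'_I\nu^a$ are generated by relations $c^I_a(y)D'_I\nu^a=0$. Each of these says that $c^I_aD'_Iv^a$ is a function of $y$.
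\end{proof}

\section{The Covariant Phase Space}

\subsection{Lagrangian Theories of Positive Energy\label{s21}}

Let $\E$ be given by second order Euler--Lagrange equations. Their linearization $\ell$ is a self-adjoint $m\times m$ matrix over $\D$, so its symbol $\sigma(\xi)$ is symmetric. Put $S=\Pi^m/\Pi^m\sigma$, where $\Pi^m$ consists of row vectors.

\begin{definition}\label{pos}
The theory is \emph{positive} if the following conditions hold.
\begin{enumerate}
\item[(P1)] $\gr\M=S$, and $S$ has depth at least $2$ at $\mathfrak m$.
\item[(P2)] $\T\neq0$, and the $\Pi$-torsion submodule $S_t\subset S$ is a torsion free $R$-module, for some $p$ as in Definition \ref{cone}.
\item[(P3)] For a Zariski dense set of smooth points $\xi\in\Sigma(K)$, the form $\langle e,e'\rangle=e^t\dot\sigma(\xi)e'$ is semidefinite on $\ker\sigma(\xi)$. The dot is the derivative in a direction such that $\dot p=1$.
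\end{enumerate}
\end{definition}

The equality in (P1) says that there are no hidden integrability conditions. The depth condition says that the compatibility complex of $\sigma$ has length at most $n-2$. By (P2), $\E$ has a simple cone, since $\gr\T\subset S_t$. Condition (P3) says that the high frequency waves with a given covector all have energy of the same sign.

\begin{example}\rm
Let $n\geq3$ and $\sigma=p\,h$, with $p$ a Lorentzian quadratic form and $h$ a definite matrix. Then $S=R^m$, $\T=\M$, and the theory is positive. This covers sigma models with a Riemannian target and any potential.
\end{example}

\begin{example}[Einstein--Yang--Mills--Higgs]\label{eymh}\rm
Let $n\geq4$. Take a Lorentzian metric $g$, a connection with compact structure group, and charged scalars with a Riemannian target and an invariant potential. Take the usual minimally coupled Lagrangian, and put $p=g^{ij}\xi_i\xi_j$. The symbol is block diagonal, of the form
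\[
\sigma=\kappa\,(p-G\chi),\qquad \chi G=p.
\]
Here $\kappa$ is the invertible matrix of the kinetic terms and $G$ is the symbol of the gauge transformations. On the metric block $G\epsilon=\xi_i\epsilon_j+\xi_j\epsilon_i$ and $\chi h=\xi^ih_{ij}-\frac12\xi_j\operatorname{tr}h$. On the connection block $G\epsilon=\xi_i\epsilon$ and $\chi a=\xi^ia_i$. On the scalar block both vanish. Let $k$ be the number of gauge parameters.

The matrix $G(\xi)$ is injective for every $\xi\neq0$ over $\overline K$, so its cokernel is torsion free. Hence the polynomial columns killed by $\sigma$ are those in the image of $G$, and there is a resolution
\[
0\longrightarrow\Pi^k\xrightarrow{\ G^t\ }\Pi^m\xrightarrow{\ \sigma\ }\Pi^m\longrightarrow S\longrightarrow0.
\]
The syzygies $G^t$ are the symbols of the Noether identities. So the equations are formally integrable and $\gr\M=S$ (compare \cite{k10}). The depth of $S$ is at least $n-2$, which gives (P1).

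Away from the origin, $S$ has projective dimension at most $1$, so its associated primes have height at most $1$. A row $a$ with $aG=0$ satisfies $pa=a\kappa^{-1}\sigma$. So $S_t$ is the kernel of $G:S\to\Pi^k$, and it is a torsion free $R$-module. It is nonzero, because there are transverse polarizations. The cokernel of $G:S\to\Pi^k$ is finite dimensional. Counting dimensions in each $\M_j$, we see that the kernel of the gauge operator $\M\to\D^k$ has a graded module of finite codimension in $S_t$. This kernel is therefore $\T$, and (P2) holds.

Finally, on $\Sigma$ we have $\ker\sigma=\ker\chi$ and $\langle e,e\rangle=e^t\kappa e$. Up to a common sign and positive constants, this is the sum of $h^{ij}h_{ij}-\frac12(\operatorname{tr}h)^2$, of $a^i\cdot a_i$, and of the squared norm of the scalar polarization. Each term is nonnegative on $\ker\chi$, which gives (P3). Omitting the metric block, we see that Yang--Mills--Higgs theory on a fixed background is positive as well.
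\end{example}

From now on the theory is positive.

\begin{lemma}\label{ext}
Let $\F$ be a finite module. Then $\Ext^1(\F,\M)=0$, and $\Ext^1(\F,\N)=0$ for every saturated $\N$. If $\A\subset\T$ is a direct sum of saturated submodules, then $\M/\A$ has no finite part.
\end{lemma}

\begin{proof}
The first claim follows from (F2) and (P1). The second follows from the first, since $\Hom(\F,\M/\N)=0$. For the third, $\Hom(\F,\M)=0$, so $\Hom(\F,\M/\A)$ embeds in $\Ext^1(\F,\A)=0$.
\end{proof}

\subsection{The Peierls Form\label{s22}}

By (P1), $\M=\D^m/\D^m\ell$. Moreover, every row of order $j$ in $\D^m\ell$ is $b\ell$ for some $b$ of order at most $j-2$. Let $\tau,\tau'\in\T$ be the classes of the rows $a,a'$. As they are torsion elements, $a=z\ell$ and $a'=z'\ell$ for some $z,z'\in\Q^m$. Put
\[
\lambda(\tau,\tau')=z\,\ell\,z'^\dag=z\,a'^\dag=a\,z'^\dag\quad\text{in }\Q/\D.
\]
The last two expressions show that $\lambda$ is well defined. It is $\D$-linear in $\tau$, and $\lambda(\tau',\tau)=\lambda(\tau,\tau')^\dag$. Informally, $\lambda$ is $a\ell^{-1}a'^\dag$ modulo local operators. It is thus the algebraic counterpart of the Peierls bracket, which inverts $\boldsymbol\omega$ on gauge invariant observables \cite{p52,bhs91,k14}.

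\begin{proposition}\label{perp}
If $\tau\neq0$, then $\lambda(\tau,\tau)\neq0$. For every submodule $\N\subset\T$, the orthogonal $\N^\perp$ is saturated, $\N\cap\N^\perp=0$, and $\rk\N+\rk\N^\perp=\rk\T$.
\end{proposition}

\begin{proof}
Represent $\tau$ by a row $a$ of minimal order $j$. Its symbol $\bar a$ defines a nonzero element of $S_t$. Choose $P\neq0$ with $Pa\in\D^m\ell$. Writing $Pa$ as above, we can choose $z$ of order $j-2$, with a rational symbol $\bar z$ such that $\bar z\sigma=\bar a$. By (P2), $p\bar a=c\sigma$ for a polynomial row $c$. Since $\bar a^t=\sigma\bar z^t$ and $(p\bar z-c)\sigma=0$, the symbol of $za^\dag$ in degree $2j-2$ is $\pm c\bar a^t/p$.

Suppose $\lambda(\tau,\tau)=0$. Then $p$ divides $c\bar a^t$. Let $\xi$ be as in (P3). The vector $e=c(\xi)^t$ lies in $\ker\sigma(\xi)$. Differentiating $p\bar a^t=\sigma c^t$ gives
\[
\bar a(\xi)e'=\langle e,e'\rangle\quad\text{for all }e'\in\ker\sigma(\xi).
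\]
In particular $\langle e,e\rangle=0$. The form is semidefinite, so $\bar a(\xi)$ annihilates $\ker\sigma(\xi)$. Thus $\bar a$ vanishes in the fibers of $S$ at a dense set of points of $\Sigma$, and hence in $S_{(p)}/pS_{(p)}$. But $S_{(p)}$ is the direct sum of a free module and of $(S_t)_{(p)}$, which is killed by $p$ and in which $\bar a\neq0$. This is a contradiction.

It follows that $\N\cap\N^\perp=0$. For a torsion module $\X$ we have $\Hom(\X,\Q/\D)=\Ext^1(\X,\D)$. By (F2), this vanishes if $\rk\X=0$, which shows that $\N^\perp$ is saturated. Finally, $\lambda$ embeds $\T/\N^\perp$ in $\Ext^1(\N,\D)$, made into a left module by ${}^\dag$. By (F2), the latter has rank at most $\rk\N$. The opposite inequality follows from $\N\cap\N^\perp=0$.
\end{proof}

If $\N'\subset\N$ are saturated, then $\N\cap\N'^\perp$ is saturated, of rank $\rk\N-\rk\N'$. By induction, \emph{every saturated submodule contains a direct sum of simple submodules of the same total rank.}

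\begin{remark}\rm
Positivity is what gives the complement. The equations $\Box u=u^2$, $\Box v=2uv$ are Lagrangian, and the first one is a quotient. Its Cartan module is isotropic for $\lambda$. The same happens for the cotangent covering of any determined equation (see \cite{bkmv14} for this notion).
\end{remark}

\subsection{The Decomposition Theorem\label{s23}}

Let $\N_0$ be the saturation of $\N_{\mathrm{lin}}$. We first show that only a free sector can occur twice.

\begin{lemma}\label{web}
Let $\N\neq\N'$ be simple. If there is a nonzero homomorphism $\phi$ from a submodule $\A\subset\N$ to $\N'$, then $\N$ and $\N'$ lie in $\N_0$.
\end{lemma}

\begin{proof}
Any such $\phi$ is injective, since otherwise its image would have rank $0$. So the hypothesis is symmetric in $\N$ and $\N'$. Extend $\phi$ to a maximal domain $\A$. By Lemma \ref{ext}, both $\phi$ and $\phi^{-1}$ extend over finite enlargements of their domains. Hence $\N/\A$ and $\N'/\phi\A$ have no finite part.

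The Bott connection of $\N$ induces a $\D$-linear map $\A\to(\M/\N)\otimes(\N/\A)$, which vanishes by Lemma \ref{tf}. So it restricts to a partial connection on $\A$ with values in $\M/\N$. In the same way, the Bott connection of $\N'$ restricts to $\phi\A$. Through $\phi$, it gives a partial connection on $\A$ with values in $\M/\N'$.

By simplicity $\N\cap\N'=0$, so the sequence
\begin{equation}\label{glue}
0\longrightarrow\M\longrightarrow\M/\N\oplus\M/\N'\longrightarrow\M/(\N\oplus\N')\longrightarrow0
\end{equation}
is exact. Its last term has no finite part, by Lemma \ref{ext}. By Lemma \ref{tf}, our two partial connections have the same image in $(\M/(\N\oplus\N'))\otimes\A$. They therefore come from a connection on $\A$. Thus $\A\subset\N_{\mathrm{lin}}$, and its saturation $\N$ lies in $\N_0$.
\end{proof}

\begin{theorem}\label{dec}
In a positive theory only finitely many simple submodules of $\T$ are not contained in $\N_0$. Call them $\N_1,\dots,\N_r$.
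\begin{enumerate}
\item The modules $\N_0,\N_1,\dots,\N_r$ are pairwise orthogonal, their sum is direct, and $\T/(\N_0\oplus\dots\oplus\N_r)$ has rank $0$.
\item Every saturated submodule of $\T$ is the saturation of the sum of a submodule of $\N_0$ and of some of $\N_1,\dots,\N_r$.
\item If $\N_0\neq0$ or $r\geq2$, then the cone is rigid, and all the quotients $K_\N$ have a common system of independent variables.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\N\not\subset\N_0$ be simple, and let $\N'\neq\N$ be simple. By Proposition \ref{perp}, $\A=\N'\cap(\N\oplus\N^\perp)$ is nonzero. Its projection to $\N$ vanishes, by Lemma \ref{web}. So $\A\subset\N^\perp$, and $\N'\subset\N^\perp$ because $\N^\perp$ is saturated. Since $\N_0$ is the saturation of a sum of simple submodules, we also get $\N_0\subset\N^\perp$.

By Proposition \ref{perp}, a sum of pairwise orthogonal submodules is direct. Hence $r\leq\rk\T$. Every saturated submodule, $\T$ included, is the saturation of a sum of simple ones. Each of these lies in $\N_0$ or is one of the $\N_a$. This proves 1 and 2.

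If $\N_0\neq0$, the cone is rigid by Proposition \ref{lin}. Let $r\geq2$. The Bott connections of $\N_1$ and $\N_2$ give solutions of (\ref{tr}) modulo $\N_1$ and modulo $\N_2$. By Lemmas \ref{inj} and \ref{ext}, these solutions agree modulo $\N_1\oplus\N_2$. By (\ref{glue}), they come from a solution $\gamma$ over $\M$. So the cone is rigid.

For every nonzero saturated $\N$, the image of $\gamma$ is the unique solution of (\ref{tr}) modulo $\N$. Hence the functions $y^i$ of Lemma \ref{rigid} lie in $K_\N$.
\end{proof}

By Theorem \ref{quot}, each nonzero $\N_a$ is the Cartan module of a closed nonlinear system $K_{\N_a}$. Directness of the sum means that there are no relations among the fields of different systems. Orthogonality means that their Peierls form vanishes. Part 2 lists all quotients of the gauge invariant sector, up to modes of rank $0$.

\subsection{Minkowski Space and Gravity\label{s24}}

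We now control the modules of rank $0$. Assume that $p=g^{ij}\xi_i\xi_j$ is a nondegenerate quadratic form whose coefficients depend only on $x$ and $u$.

\begin{lemma}\label{sub}
Let $\Y$ be a subquotient of $\T$ of rank $0$, and let $\mathfrak z\neq\mathfrak m$ be a minimal prime in the support of $\gr\Y$. Then $d^Vs\in\M\otimes\mathfrak z$ for all $s\in\mathfrak z$.
\end{lemma}

\begin{proof}
The prime $\mathfrak z$ contains $p$ and is different from $(p)$. By (F4), $\{p,\mathfrak z\}\subset\mathfrak z$, so $\Ht$ acts on $\M\otimes\Pi/\mathfrak z$. For $s\in\mathfrak z$, let $\delta s$ be the class of $d^Vs$ in this module. The map $\delta$ is $\Pi$-linear on $\mathfrak z$, so the orders in $\M$ of the $\delta s$ are bounded. Let $o\geq0$ be the least nonnegative bound. Applying $d^V$ to $\{p,s\}\in\mathfrak z$ gives
\begin{equation}\label{var}
\Ht(\delta s)=\delta\{p,s\}-\{d^Vp,s\}\quad\text{in }\M\otimes\Pi/\mathfrak z.
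\end{equation}
Put $s^i=\partial s/\partial\xi_i$, and regard $S$ as a module over $K[\eta]$. Since $d^Vp$ has order $0$, the term $-\{d^Vp,s\}$ has order at most $1$, with symbol $\eta_is^i\,\delta p$.

Not all the $p^i$ lie in $\mathfrak z$, and the associated primes of $S$ are among $(0)$ and $(p)$. So $\eta_ip^i$ acts injectively on $S\otimes\Pi/\mathfrak z$, and $\Ht$ raises the order by exactly one. If $o\geq1$, this contradicts (\ref{var}) for an $s$ with $\delta s$ of order $o$. Hence $o=0$.

The equations have order two, so $S_1=\Pi_1\otimes S_0$. The terms of order one in (\ref{var}) therefore give
\[
p^i\,\delta s=s^i\,\delta p\qquad(i=1,\dots,n).
\]
If $\delta p\neq0$, the gradient of every $s\in\mathfrak z$ is proportional to that of $p$ at the generic point of $\mathfrak z$. By the Jacobian criterion $\mathfrak z$ then has height one, so $\mathfrak z=(p)$, which is false. Thus $\delta p=0$, and $\delta s=0$ for all $s$.
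\end{proof}

\begin{theorem}\label{mink}
Let a positive theory be defined on Minkowski space, with $p$ the Minkowski form, and let the Poincar\'e algebra act on it by point symmetries covering the Killing fields. Then
\[
\T=\N_0\oplus\N_1\oplus\dots\oplus\N_r.
\]
Thus the gauge invariant sector is the fibered product, over space-time, of the quotients $K_{\N_a}$.
\end{theorem}

\begin{proof}
First, $\Hom(\N_a,\T/\N_a)=0$ for $0\leq a\leq r$. Indeed, $\T/\N_a$ has no nonzero submodule of rank $0$, and it contains with full rank a direct sum of simple submodules of the $\N_b$, $b\neq a$. By restriction and projection, a nonzero homomorphism would give one between submodules of two simple modules which do not both lie in $\N_0$. This contradicts Lemma \ref{web}.

Let $X$ be one of the given symmetries. Its Lie derivative preserves $\T$ and the filtration, and induces a $\D$-linear map $\N_a\to\T/\N_a$. So it preserves each $\N_a$, and acts on $\Y=\T/\bigoplus\N_a$ and on $\gr\Y$. The minimal primes $\mathfrak z$ in the support of $\gr\Y$ are therefore stable under the derivation
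\[
s\longmapsto X(s)-\partial_iX^j\,\xi_j\,s^i,
\]
where $X^j=X(x^j)$ and $X$ acts on the coefficients of $s$.

Suppose $\mathfrak z\neq\mathfrak m$. By Lemma \ref{sub}, $X(s)\equiv X^iD_is$ modulo $\mathfrak z$ for $s\in\mathfrak z$. Translations give $D_is\in\mathfrak z$. It then follows that $\mathfrak z$ is stable under the Lorentz algebra acting on $\xi$. Over $\overline K$ this action is transitive on $\Sigma\setminus\{0\}$, so $\mathfrak z=(p)$, which is false. Hence $\Y$ is finite, and $\Y=0$ by Lemma \ref{ext}.
\end{proof}

\begin{theorem}\label{grav}
Let a positive theory have a metric $g$ among its dependent variables, with $p=g^{ij}\xi_i\xi_j$.
\begin{enumerate}
\item Every nonzero submodule of $\T$ has finite codimension over $K$.
\item Let $y^1,\dots,y^n,v$ be functionally independent gauge invariant functions, with the $dy^i$ independent on the Cartan distribution. There are finitely many gauge invariant functions $w^1,\dots,w^k$ such that every gauge invariant function is locally a function of $y$, of the $D'_Iv$, and of $w$.
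\item There are finitely many $w^1,\dots,w^k\in K$ such that every gauge invariant function, and every $D_iw^b$, is locally a function of $x$, of the jets of the conformal class $[g]$, and of $w$.
\end{enumerate}
In particular, all this holds for the theories of Example \ref{eymh}.
\end{theorem}

In cases 2 and 3 the $w^b$ obey a closed first order system. Along a solution they are therefore determined by $v(y)$, respectively by $[g]$, and by their values at one point.\medskip

\begin{proof}
The class of $d^Vp$ in $\M\otimes R$ is nonzero and has order $0$. By Lemma \ref{inj}, $\Ht\gamma$ is either zero or of order at least $1$. So the cone is not rigid, and Theorem \ref{dec} shows that $\T$ is simple.

If $\A\subset\T$ is nonzero, $\T/\A$ therefore has rank $0$. Suppose it is not finite. Lemma \ref{sub} with $s=p$ gives $d^Vg^{ij}\otimes\xi_i\xi_j\in\M\otimes\mathfrak z$. The forms $d^Vg^{ij}$, $i\leq j$, are independent. Hence all $\xi_i\xi_j$ lie in $\mathfrak z$, and $\mathfrak z=\mathfrak m$. This contradiction proves 1.

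For 2, apply 1 to the submodule generated by $\omega_v\neq0$, and choose $w^b\in K_\T$ such that the $\omega_{w^b}$ span a complement of it in $\T$.

For 3, let $\M_g$ be the Cartan module of the quotient generated by $x$ and $[g]$. It is the image of the homomorphism $\beta:\D\otimes R_2^*\to\M$ defined by $d^Vp\in\M\otimes R_2$. The operator $\Ht:\X\otimes R_1\to\X\otimes R_2$ is the conformal Killing operator with coefficients in $\X$. It is obtained by applying $\Hom(\cdot,\X)$ to a homomorphism
\[
\mathsf K:\D\otimes R_2^*\longrightarrow\D\otimes R_1^*.
\]
Its symbol, multiplication by $\eta_ip^i$, is injective for every $\eta\neq0$. So the cokernel of $\mathsf K$ is finite.

Lift to $\M$ the solution of (\ref{tr}) given by the Bott connection of $\T$. We get $\gamma:\D\otimes R_1^*\to\M$ such that $\beta+\gamma\mathsf K$ takes values in $\T$. In particular, $\beta(\ker\mathsf K)\subset\M_g\cap\T$. If this intersection were zero, $\beta$ would factor through the image of $\mathsf K$. By Lemma \ref{ext}, the resulting map would extend to $\D\otimes R_1^*$, and the cone would be rigid. So $\M_g\cap\T\neq0$.

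By 1, $(\M_g+\T)/\M_g$ is finite. Modulo $\M_g+\T$, the map $\gamma$ factors through the cokernel of $\mathsf K$. Hence $\M'=\M_g+\T+\sum\D\gamma^i$ has finite dimension modulo $\M_g$. For $f\in K_\T$ we have $d^Vf\in\T+\sum K\gamma^i$. So the quotient $K''$ generated by $x$, $[g]$ and $K_\T$ under the $D_i$ has its Cartan module between $\M_g$ and $\M'$. It remains to choose $w^b\in K''$ such that the $d^Vw^b$ form a basis of $\N(K'')/\M_g$.
\end{proof}

\subsection{Perspectives}

Three questions are left open. The first concerns theories with several cones, such as gravity coupled to a fluid. Distinct cones could be dragged by different changes of coordinates, and the analogue of Theorem \ref{quot} would have to allow for this. The second is to compute the number $k$ of constants in Theorem \ref{grav}. It is natural to expect that they come from rigid symmetries and dualities, as in Rainich's example, but our proof does not show it. The third is to describe the jets at which the reconstruction of matter from geometry breaks down. We have also not discussed whether $\boldsymbol\omega$ itself, rather than the Peierls form, descends to the quotients.

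\section*{Conclusions}

For equations with a simple cone, the quotients of the gauge invariant sector can be read off from the linearization. For positive Lagrangian theories this leads to a canonical decomposition into a free part and simple interacting parts. Two parts can coexist only if the cone is rigid. When the metric is dynamical, gauge reduction is therefore the only reduction of the CPS to a field theory of gauge invariant quantities, up to finitely many constants.

\end{document}
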